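# Global identification of linear instrumental variable quantile models under monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moment equations of linear instrumental variable quantile regression are nonlinear in the coefficients. Existing guarantees that they have a single root rest on numerical conditions imposed over the whole parameter space. We show that a monotone first stage and a support condition on the compliers are enough. With one treatment, discrete or continuous, a binary instrument identifies the structural quantiles globally, whatever the dimension of the first-stage heterogeneity. With $k$ treatments, $k+1$ instrument values suffice if each of $k$ contrasts moves all units in a common direction and the quantiles do not cross on a parallelepiped with those edge directions. Both requirements are necessary in a precise sense. We also obtain a closed-form expression for a scalar effect, and we show that controlling linearly for covariates can create a spurious root even when the linear model is correct.

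*Keywords:* Quantile treatment effect, global identification, monotonicity, continuous treatment, instrumental variable

*JEL classification:* C21, C26, C36

## 1 Introduction

Applied work on heterogeneous effects of prices, schooling and other endogenous variables often uses the linear instrumental variable quantile regression (IVQR) model of Chernozhukov and Hansen (2005, 2006). Its coefficients solve a system of moment equations. Unlike the equations of two-stage least squares, this system is nonlinear, so a nonsingular Jacobian at the true value does not exclude other roots. Point estimation requires that there be none.

In this paper, we ask which behavioral restrictions on the first stage make the root unique. The answer is known for a discrete treatment with a separate coefficient for each level and at least as many instrument values as levels. There, monotonicity in the sense of Imbens and Angrist (1994) delivers identification: see Vuong and Xu (2017) and Wüthrich (2020) for a binary treatment, and Fusejima (2020) for a multi-valued one. These results do not cover a continuous price with a binary supply shifter, or years of schooling with a binary instrument.

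For such cases the available conditions are numerical. Chernozhukov and Hansen (2006) require a full-rank Jacobian on the entire parameter set, together with a topological condition on the image of the moment map. Chernozhukov and Hansen (2013) give a nonlinear completeness condition, which they describe as not primitive. Beyhum, Tedesco and Van Keilegom (2022) use a condition of that kind in the linear model. The primitive conditions of Chen, Chernozhukov, Lee and Newey (2014) give local identification only. To our knowledge, it has remained open whether monotonicity identifies the linear model globally.

Our contributions are the following.

1. With one treatment, monotonicity and a support condition make the true coefficients the only root in $\mathbb R^2$. With $k$ treatments, the same holds in $\mathbb R^{k+1}$ under a directional form of monotonicity (Theorem 1). No densities or derivatives are assumed, and the Jacobian may change sign on the parameter space.
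2. Among designs with $k+1$ instrument values that confine each contrast's responses to a cone, we characterize exactly those that guarantee identification (Theorem 2).
3. For one treatment, the effect is the unique sign change of an observable function when covariates are controlled flexibly (Theorem 3). This can fail with linear controls.

A different literature identifies effects of continuous treatments by restricting the first-stage heterogeneity to one scalar per treatment (Imbens and Newey, 2009; Torgovitsky, 2015; D'Haultfœuille and Février, 2015; Masten and Torgovitsky, 2016). Chernozhukov, Fernández-Val, Han and Wüthrich (2024) instead restrict a copula. Those papers allow more general outcome equations than ours. We keep the linear outcome equation and leave both the dimension of the first-stage heterogeneity and its dependence on the outcome rank free.

Our method comes from Fusejima (2020). There, each pair of instrument values pushes units toward one treatment level, its "sign treatment," and gives an equation balancing flows of compliers. A rival solution is compared with the whole ordered family of true quantiles until one finds a pair whose equation has all its errors of the same sign. Feng (2024) also exploits the ordering across quantiles for discrete treatments, through a rank condition along the true path.

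With continuous treatments, no instrument sends units to a single level, so we replace sign treatments by sign directions. The difficulty is that the slope error of a rival varies with the rank and may change sign. Our main step, Lemma 2, shows that on a rectangle at least one coordinate of this error keeps its sign at every rank that matters.

Section 2 presents the model and three examples, and Section 3 states the monotonicity assumption. Section 4 contains the identification results, and Section 5 concludes. Proofs, numerical calculations and an auxiliary lemma are in Appendices A–C.

## 2 Basic setup and motivating examples

### 2.1 Notation and basic assumptions

We observe an outcome $Y\in\mathbb R$, a treatment $D\in\mathbb R^k$ and an instrument $Z$ with support $\mathcal Z$. They satisfy

$$Y=\alpha(U)^\top D+\beta(U),\qquad D=\delta(Z,V). \tag{2.1}$$

The scalar $U$ is the outcome rank. The unobservable $V$ has any dimension and may depend on $U$ in any way. We write $D(z)=\delta(z,V)$ for the potential treatment and

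$$q(d,u)=\alpha(u)^\top d+\beta(u)$$

for the structural quantile function. Until Section 4.5 we condition on any covariates, so $\alpha$ and $\beta$ may depend on them freely.

**Assumption 1** (Linear quantiles and instrument independence).

(i) *Independence:* $U$ is uniform on $(0,1)$, and $(U,V)$ is independent of $Z$.

(ii) *Treatment range:* $D(z)\in K$ for all $z$, where $K\subset\mathbb R^k$ is compact and convex with nonempty interior.

(iii) *No crossing:* $\alpha$ and $\beta$ are continuous, and $q(d,\cdot)$ is strictly increasing for every $d\in K$.

The set $K$ may be larger than the support of $D$. Linearity is required at every rank, as in the usual random coefficient formulation of IVQR.

Assumption 1 covers rank similarity. Suppose that $Y_d=q(d,U_d)$ with $U_d$ uniform, that each $(U_d,V)$ is independent of $Z$, and that the $U_d$ share one conditional law given $V$. Given $(Z,V)$ the treatment is fixed, so $U_D$ also has that law. Hence $U:=U_D$ satisfies (i).

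For a candidate $(a,b)\in\mathbb R^k\times\mathbb R$, define

$$m_z(a,b):=P(Y\le a^\top D+b\mid Z=z)=P\big(q(D(z),U)\le a^\top D(z)+b\big). \tag{2.2}$$

When $Z$ is not discrete and we use particular values of $z$, we assume that the last expression is continuous in $z$, so that the data determine it at every $z\in\mathcal Z$. Assumption 1 gives $m_z(\alpha(u),\beta(u))=u$ for all $u$. Fix $\tau\in(0,1)$. The IVQR equations are

$$m_z(a,b)=\tau\qquad\text{for all }z\in\mathcal Z. \tag{2.3}$$

We call the model *globally identified at $\tau$* if $(\alpha(\tau),\beta(\tau))$ is their only solution in $\mathbb R^{k+1}$.

### 2.2 Examples

**Example I (demand).** Let $Y$ be log quantity, $D$ log price and $Z$ an indicator of bad weather, which reduces supply. Angrist, Graddy and Imbens (2000) and Chernozhukov and Hansen (2008) study a fish market of this kind. The equilibrium price depends on demand and supply shocks, so there is in general no scalar control variable.

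**Example II (schooling).** Let $Y$ be log earnings, $D$ years of schooling and $Z$ a binary encouragement, as in Angrist and Imbens (1995). There are more treatment levels than instrument values.

**Example III (several treatments).** A household chooses the intensities of $k$ activities. An experiment has a control arm and, for each activity, an arm that subsidizes it.

## 3 The monotonicity assumption

### 3.1 Monotonicity with continuous and multiple treatments

Fix a pair $\lambda=(z,z')$ of instrument values. Its *compliers* are the units with $D(z')\ne D(z)$. We say that a point $d$ is *crossed at rank $u$* if the support of $(U,D(z),D(z'))$ contains a point $(u,d^0,d^1)$ such that $d^0\neq d^1$ and $d$ lies in the open segment between $d^0$ and $d^1$.

**Assumption 2** (Monotonicity and relevance). There is a set $\Lambda$ of pairs such that each $\lambda=(z,z')\in\Lambda$ satisfies the following.

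(i) *Monotonicity:* $D(z')-D(z)=B\,h(\lambda)$ almost surely, for a nonrandom vector $h(\lambda)\ne0$ and a random scalar $B\ge0$.

(ii) *Relevance:* At least one of the following holds.

- (a) Some point $d$ is crossed at every rank, and $q(d,\cdot)$ maps $(0,1)$ onto $\mathbb R$.
- (b) For some open interval $I\ni\tau$, the points crossed at every rank in $I$ are dense in the convex hull of the supports of $D(z)$ and $D(z')$.

We call $h(\lambda)$ the *sign direction* of $\lambda$. For $k=1$, part (i) is the usual condition that the instrument moves no two units in opposite directions. For $k\geq2$, units respond in a common direction, but the size $B$ of the response is unrestricted.

Condition (a) suits unbounded outcomes and needs compliers at only one treatment margin. Condition (b) allows bounded outcomes and concerns only ranks near $\tau$.

**Assumption 3** (Enough sign directions). One of the following holds.

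(i) $\Lambda$ contains $k$ pairs with linearly independent sign directions, and $K$ is a parallelepiped whose edges are parallel to them.

(ii) Every nonzero vector in $\mathbb R^k$ is a positive multiple of the sign direction of some pair in $\Lambda$.

For $k=1$, part (i) says only that $\Lambda$ is nonempty. When the sign directions are the coordinate axes, it asks that the quantiles not cross on a rectangle containing the treatments. This is automatic if the support of $D$ is itself a rectangle.

**Remark 1.** The function $m_z$ depends only on the law of $(U,D)$ given $Z=z$. For $k=1$, it is therefore enough that $U$ be independent of $Z$ and that, given $U$, the treatment be stochastically larger at $z'$ than at $z$. One then applies our results to the coupling that matches the conditional quantiles of the treatment.

### 3.2 Motivating the monotonicity assumption

In Example I, suppose that demand is strictly decreasing in price and that supply is nondecreasing in price. Suppose also that bad weather weakly lowers supply at every price. Excess demand is then strictly decreasing and shifts upward, so the equilibrium price cannot fall. This holds for any number of supply shocks and any dependence between them and $U$.

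In Example III, suppose that the household has a unique optimum and that its objective and constraints are separable across activities. A per-unit subsidy for activity $j$ weakly raises $D_j$ and leaves the other activities unchanged. The pair $(0,j)$ then has the $j$th unit vector $e_j$ as its sign direction.

## 4 Identification

### 4.1 Active ranks and the identification challenge

Fix a candidate $(a,b)$, and define

$$L_u(d):=a^\top d+b-q(d,u),\qquad c(u):=a-\alpha(u).$$

The function $L_u$ is affine with gradient $c(u)$. For each $d\in K$, the value $L_u(d)$ is strictly decreasing in $u$.

We call a rank $u$ *active* if $L_u$ vanishes somewhere on $K$, that is, if the candidate meets the true $u$-quantile there. We call the candidate *spurious* if it differs from $(\alpha(u),\beta(u))$ for every $u$. A candidate that is not spurious solves (2.3) only if it is the truth.

Subtracting the equations for $z$ and $z'$ gives a balance between two groups of compliers:

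$$m_{z'}-m_z=P\big(L_U(D(z))<0\le L_U(D(z'))\big)-P\big(L_U(D(z'))<0\le L_U(D(z))\big). \tag{4.1}$$

Only active ranks contribute. A complier of rank $u$ can enter the first group only if $c(u)^\top h(\lambda)>0$, and the second only if $c(u)^\top h(\lambda)<0$. Since $\alpha(u)$ varies with $u$, both groups can be present and can cancel. The task is to find a pair for which one group is empty.

### 4.2 Preliminary identification results

We say that $\lambda\in\Lambda$ *orders the candidate with sign $s\in\{-1,1\}$* if

$$s\,c(u)^\top h(\lambda)>0\qquad\text{for every active rank }u.$$

**Lemma 1** (An ordering pair rejects the candidate). *Suppose that Assumptions 1 and 2 hold and that $\lambda=(z,z')\in\Lambda$ orders $(a,b)$ with sign $s$. Then:*

*(a) $s\{m_{z'}(a,b)-m_z(a,b)\}\ge0$. This part does not use Assumption 2(ii).*

*(b) The equalities $m_z(a,b)=m_{z'}(a,b)=\tau$ cannot both hold.*

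### 4.3 Identification with one or several treatments

Consider first $k=1$. The active ranks form an interval. If $a-\alpha(u)$ changed sign on it, the candidate would be parallel to a true quantile line that it meets, and so would coincide with that line. Hence every spurious candidate is ordered.

Now take $k=2$ and a rectangle $K$. The zero sets of the $L_u$ are disjoint chords of $K$. If both coordinates of $c(u)$ changed sign, one chord would be horizontal and another vertical, and the two would intersect. The next lemma covers every dimension.

**Lemma 2** (Existence of an ordering direction). *Suppose that Assumption 1 holds and that $(a,b)$ is spurious.*

*(a) If $K$ is a product of intervals, there are a coordinate $j$ and a sign $s$ such that $s\,c_j(u)>0$ for every active $u$.*

*(b) For any $K$, there is a vector $h\neq0$ such that $c(u)^\top h>0$ for every active $u$.*

Combining the two lemmas gives the main result.

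**Theorem 1** (Global identification from monotonicity). *Under Assumptions 1–3, $(\alpha(\tau),\beta(\tau))$ is the only solution of (2.3) in $\mathbb R^{k+1}$.*

Under Assumption 3(i), the $k$ pairs can share a baseline value. Then $k+1$ instrument values suffice, which is the number of unknown coefficients. If relevance holds in form (a), the theorem applies at every $\tau$. The average effect $\int_0^1\alpha(u)\,du$ is then identified whenever it exists.

### 4.4 Comparison with Chernozhukov and Hansen (2006) and violation of the assumptions

Chernozhukov and Hansen (2006) use a global inverse function argument to make the moment map one-to-one. Theorem 1 shows only that the true value of this map has a single preimage, and this requires less. In Design 1 of Appendix B, Assumptions 1–3 hold, but the Jacobian determinant takes both signs on the parameter space. The full-rank condition therefore fails on any connected parameter set containing two such points.

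We next ask whether weaker restrictions on behavior would do. Let $\mathcal Z=\{0,1,\dots,k\}$, and fix $K$ as in Assumption 1. Let $H_1,\dots,H_k\subset\mathbb R^k$ be cones, meaning sets that contain a nonzero vector and are closed under multiplication by nonnegative scalars. Let $\mathcal S(K,H)$ be the class of structures that satisfy Assumption 1 with this $K$ and have three further properties:

- For each $j$, $D(j)-D(0)\in H_j$ almost surely and $P(D(j)\ne D(0))>0$.
- The conditional law of $U$ given $V$ has full support almost surely.
- For every $d\in K$, $q(d,\cdot)$ maps onto $\mathbb R$.

**Theorem 2** (Necessity of monotonicity and of the parallelepiped). *Every structure in $\mathcal S(K,H)$ is globally identified at $\tau$ if and only if each $H_j$ is a single ray $\{th_j:t\ge0\}$, the vectors $h_1,\dots,h_k$ are linearly independent, and $K$ is a parallelepiped with edges parallel to them.*

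The shape of $K$ matters even when the model is locally well behaved. In Design 2 of Appendix B, two treatments are shifted monotonically by separate instruments, and the Jacobian is nonsingular at the truth. Equations (2.3) nevertheless have a second root. The only assumption that fails is Assumption 3: the quantiles are ordered on the convex hull of the support, but not on the smallest rectangle containing it.

For one treatment, no positive share of defiers can be tolerated without further restrictions.

**Proposition 1** (Failure with defiers). *Let $k=1$ and $\mathcal Z=\{0,1\}$. Take any law of $(D(0),D(1))$ on $K^2$ under which both $D(1)>D(0)$ and $D(1)<D(0)$ have positive probability. Some structure in $\mathcal S(K,\mathbb R)$ has this first stage and admits a continuum of solutions to (2.3).*

### 4.5 A closed-form expression and the role of covariates

With covariates $X$, Theorem 1 applies to the moment conditions given $(X,Z)$. Estimators usually use fewer moments. For one treatment, a single instrument moment is enough, provided that the covariates are controlled flexibly.

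Let $k=1$ and $q(d,x,u)=\alpha(u)d+\beta(x,u)$. Let $Z$ be real-valued and integrable, and let $Z'$ be a conditionally independent copy of $Z$ given $X$.

**Theorem 3** (Identification from one instrument moment). *Suppose that Assumption 1 holds given $X$ and that $D(z)$ is nondecreasing in $z$. Suppose also that, with positive probability, $Z<Z'$ and the pair $(Z,Z')$ satisfies Assumption 2(ii) given $X$. If $a\in\mathbb R$ and a measurable function $b$ satisfy*

$$P(Y\le aD+b(X)\mid X)=\tau\quad\text{almost surely}, \tag{4.2}$$

*then*

$$\operatorname{sign}E\big[Z\,(1\{Y\le aD+b(X)\}-\tau)\big]=\operatorname{sign}(a-\alpha(\tau)). \tag{4.3}$$

*If $a=\alpha(\tau)$, then $b(X)=\beta(X,\tau)$ almost surely.*

Suppose that $Y-aD$ is continuously distributed given $X$ for every $a$, and let $b_a(X)$ be its conditional $\tau$-quantile. Then (4.2) holds with $b=b_a$, and

$$\alpha(\tau)=\sup\Big\{a:\ E\big[Z\,(1\{Y\le aD+b_a(X)\}-\tau)\big]<0\Big\}. \tag{4.4}$$

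If $X$ is a constant or a full set of group indicators, Theorem 3 shows that the usual just-identified IVQR equations, with instruments $(X,Z)$, have one root.

Condition (4.2) cannot be replaced by orthogonality to a linear index. In Design 3 of Appendix B, the quantiles are exactly linear in $(1,D,X)$, the instrument is randomly assigned, and the first stage is monotone. Even so, the equations with instruments $(1,X,Z)$ have a root with the wrong treatment coefficient. Blandhol, Bonney, Mogstad and Torgovitsky (2022) stress the related role of rich covariates for two-stage least squares.

### 4.6 Identification in the examples

In Example I, Section 3.2 gives monotonicity, and Assumption 3 is automatic. Suppose that log demand has full support and that bad weather can move the price across one given value at every demand rank. Then every quantile elasticity is globally identified.

In Example II, suppose that the encouragement never reduces schooling. Suppose also that, between each two consecutive schooling levels, compliers are present at all ranks near $\tau$. Then relevance holds in form (b), and the return at rank $\tau$ is globally identified.

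In Example III, Theorem 1 applies when each arm is relevant and the quantiles do not cross on the rectangle of feasible intensities.

Cross effects are also allowed when their direction is common. For instance, let $D=\Pi Z+V$ with $\Pi$ nonsingular and $\mathcal Z$ containing an open set. Then every direction is a sign direction. If the outcome has full support and $U$ has full support given $V$, Theorem 1 applies for any shape of $K$.

## 5 Conclusion

In this paper, we show that first-stage monotonicity, with a support condition on the compliers, globally identifies the linear IVQR model. For several treatments, we characterize the response cones and treatment ranges for which $k+1$ instrument values guarantee identification. The argument uses linearity at all ranks, and it does not cover models in which only one quantile is assumed linear.

For estimation, Theorem 1 supplies the uniqueness of the population root on which procedures such as those of de Castro, Galvao, Kaplan and Liu (2019) and Kaido and Wüthrich (2021) rely, when the instrument moments are saturated. With one treatment, (4.4) suggests bisection over $a$ with a flexible quantile regression at each step. We do not study the sampling properties of that procedure here.

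## Appendix A. Proofs of the results in the main text

We use Lemma 3 of Appendix C.

**Proof of Lemma 1.** Write $h=h(\lambda)$. By (2.2), $m_z=P(L_U(D(z))\ge0)$.

*Part (a).* If $u$ is not active, $L_u$ has a constant strict sign on the convex set $K$. If $u$ is active, then

$$s\{L_u(D(z'))-L_u(D(z))\}=B\,s\,c(u)^\top h\ge0.$$

In both cases, almost surely,

$$s\big[1\{L_U(D(z'))\ge0\}-1\{L_U(D(z))\ge0\}\big]\ge0. \tag{A.1}$$

Taking expectations proves (a).

*Part (b).* Suppose that $m_z=m_{z'}=\tau$. We first find a rank $u$ and a point $d$, crossed at rank $u$, with $L_u(d)=0$.

Under relevance (a), take the point $d$ given there. Since $q(d,\cdot)$ is onto, some $u$ satisfies $L_u(d)=0$.

Under relevance (b), let $C$ be the convex hull in that condition, which is compact. By Lemma 3, $L_\tau(d_0)=0$ for some $d_0\in C$. Choose $u_-<\tau<u_+$ in $I$. Then $L_{u_-}(d_0)>0>L_{u_+}(d_0)$. By density, these inequalities also hold at some point $d$ that is crossed at every rank in $I$. Continuity in $u$ gives $u\in(u_-,u_+)$ with $L_u(d)=0$.

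In either case $d\in K$, so $u$ is active and $s\,c(u)^\top h>0$. Let $(u,d^0,d^1)$ be a support point with $d$ strictly between $d^0$ and $d^1$. The ray generated by $h$ is closed and contains $D(z')-D(z)$ almost surely, so $d^1-d^0$ is a positive multiple of $h$. Hence

$$sL_u(d^0)<0<sL_u(d^1).$$

Since $L$ is jointly continuous, these inequalities hold on a neighborhood of $(u,d^0,d^1)$, and that neighborhood has positive probability. Thus (A.1) is strict with positive probability, which contradicts $m_z=m_{z'}$. ∎

**Proof of Lemma 2.** Both claims are vacuous if no rank is active, so suppose that some rank is.

*Part (a).* Suppose that the claim fails. Then for every coordinate $j$ there are active ranks $u_j^+$ and $u_j^-$ with

$$c_j(u_j^+)\ge0\ge c_j(u_j^-).$$

Let $\bar u$ and $\underline u$ be the largest and smallest of these $2k$ ranks. Choose $w,v\in K$ with $L_{\bar u}(w)=0$ and $L_{\underline u}(v)=0$.

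Set $u_j=u_j^+$ if $v_j\ge w_j$, and $u_j=u_j^-$ otherwise. Then $c_j(u_j)(v_j-w_j)\ge0$. Relabel the coordinates so that $u_1\ge\dots\ge u_k$, and put $u_0=\bar u$ and $u_{k+1}=\underline u$.

We move from $w$ to $v$ one coordinate at a time. Define

$$d^j=(v_1,\dots,v_j,w_{j+1},\dots,w_k),\qquad j=0,\dots,k.$$

These points lie in $K$ because $K$ is a product. Changing a coordinate does not lower $L$:

$$L_{u_j}(d^j)-L_{u_j}(d^{j-1})=c_j(u_j)(v_j-w_j)\ge0,\qquad j=1,\dots,k. \tag{A.2}$$

Lowering the rank does not lower $L$ either:

$$L_{u_{j+1}}(d^j)-L_{u_j}(d^j)\ge0,\qquad j=0,\dots,k, \tag{A.3}$$

and (A.3) is strict if $u_{j+1}<u_j$.

The left sides of (A.2) and (A.3) sum to $L_{\underline u}(v)-L_{\bar u}(w)=0$. No inequality can therefore be strict, and $\bar u=\underline u$. All $2k$ ranks equal one value $u^*$, so $c(u^*)=0$. Since $u^*$ is active, $L_{u^*}$ vanishes identically. This contradicts the assumption that the candidate is spurious.

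*Part (b).* If exactly one rank $u$ is active, then $c(u)\ne0$ because the candidate is spurious, and we take $h=c(u)$.

Suppose that at least two ranks are active. As $u$ ranges over the active ranks, the sets $\{d\in K:L_u(d)\ge0\}$ are nonempty, compact and nested. They therefore share a point $w$. Likewise, the sets $\{d\in K:L_u(d)\le0\}$ share a point $v$. For every active $u$,

$$c(u)^\top(w-v)=L_u(w)-L_u(v)\ge0.$$

If some active rank exceeds $u$, strict monotonicity in the rank gives $L_u(w)>0$. If some active rank is below $u$, it gives $L_u(v)<0$. One of the two cases occurs, so the inequality is strict. Take $h=w-v$. ∎

**Proof of Theorem 1.** Let $(a,b)$ solve (2.3). If $(a,b)=(\alpha(u),\beta(u))$ for some $u$, then $m_z(a,b)=u$, and so $u=\tau$.

Suppose instead that $(a,b)$ is spurious. Under Assumption 3(i), an invertible linear change of the treatment coordinates turns the sign directions into $e_1,\dots,e_k$ and $K$ into a product of intervals. This change preserves the model. Lemma 2(a) then gives a pair in $\Lambda$ that orders the candidate. Under Assumption 3(ii), Lemma 2(b) gives such a pair. In both cases, Lemma 1(b) contradicts (2.3). ∎

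**Proof of Theorem 2.** *Sufficiency.* For each $j$, the support of $(D(0),D(j))$ contains a point $(d^0,d^1)$ with $d^0\ne d^1$. Since $U$ has full support given $V$, the point $(u,d^0,d^1)$ belongs to the joint support for every $u$. Relevance (a) thus holds at the midpoint of $d^0$ and $d^1$, and Theorem 1 applies.

*Necessity.* Let $F$ be a continuous, strictly increasing distribution function on $\mathbb R$ that is affine near zero and has $F(0)=\tau$. We use structures of the form

$$Y=S(D)\,F^{-1}(U),$$

where $S$ is affine and positive on $K$, and $U$ is independent of $(V,Z)$. They satisfy the requirements of $\mathcal S(K,H)$ on $U$ and $q$, and their true $\tau$-quantile is the zero function. An affine candidate $A(d)=a^\top d+b$ solves (2.3) exactly when

$$E\,F\!\left(\frac{A(D(z))}{S(D(z))}\right)=\tau\qquad\text{for }z=0,\dots,k. \tag{A.4}$$

Assume that every structure in the class is identified. Choose any nonzero $h_j\in H_j$ for each $j$. Below, $\epsilon>0$ is small.

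*Step 1: the $h_j$ are linearly independent.* Otherwise some $c\neq0$ is orthogonal to all of them. Take an interior point $d^*$ of $K$, and set

$$S=1,\qquad D(0)=d^*,\qquad D(j)=d^*+\epsilon h_j.$$

Then $A(d)=c^\top(d-d^*)$ is a nonzero solution of (A.4), a contradiction.

*Step 2: $K$ is a parallelepiped with edges parallel to the $h_j$.* Change coordinates so that $h_j=e_j$, and suppose that $K$ is not a product of intervals. For $J\subset\{1,\dots,k\}$, let $K_J$ be the projection of $K$ on the coordinates in $J$, and let $R_J=\prod_{j\in J}K_{\{j\}}$. Choose a minimal $J$ with $K_J\ne R_J$. It has at least two elements, and we label one of them $1$.

The set $K_J$ is closed, and $R_J$ is the closure of its interior. Hence some interior point $p$ of $R_J$ lies outside $K_J$. By strict separation, there are numbers $n_j$ such that

$$S(d):=\sum_{j\in J}n_j(d_j-p_j)>0\qquad\text{on }K.$$

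Put $A(d):=n_1(d_1-p_1)$.

A coordinate projection maps the interior of $K$ onto the interior of its image (Rockafellar, 1970, Theorem 6.6). By minimality, $K_{J\setminus\{1\}}=R_{J\setminus\{1\}}$. We can therefore choose the following points.

- An interior point $d^{(1)}$ of $K$ with $d^{(1)}_j=p_j$ for all $j\in J\setminus\{1\}$. At this point $A=S>0$, so $n_1\ne0$.
- An interior point $d^*$ of $K$ with $d^*_1=p_1$.
- A point $d^{(0)}\in K$ with $A(d^{(0)})<0$. It exists because $n_1\neq0$ and $p_1$ is interior to $K_{\{1\}}$.

Let $V$ index $k+1$ types. Type $0$ always chooses $d^{(0)}$. Type $1$ chooses $d^{(1)}+\epsilon e_1$ at $z=1$, and $d^{(1)}$ otherwise. Type $j\ge2$ chooses $d^*+\epsilon e_j$ at $z=j$, and $d^*$ otherwise.

For every $z$, the ratio $A/S$ equals a fixed negative number for type $0$, equals $1$ for type $1$, and equals $0$ for the other types. Give all types positive mass, with the masses of types $0$ and $1$ in the ratio that makes their average of $F(A/S)$ equal to $\tau$. Then $A\ne0$ solves (A.4), a contradiction.

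*Step 3: each $H_j$ is a ray.* By Steps 1 and 2, every choice of $h_1,\dots,h_k$ gives the $k$ edge directions of $K$. Holding the other choices fixed shows that all nonzero elements of $H_j$ lie on one line.

Suppose that $H_j$ contains both $h_j$ and $-h_j$. Choose $c$ with $c^\top h_j=1$ and $c^\top h_i=0$ for $i\ne j$. Use the structure of Step 1, except that $D(j)=d^*\pm\epsilon h_j$ with equal probabilities. Since $F(\epsilon)+F(-\epsilon)=2\tau$, the candidate $c^\top(d-d^*)$ again solves (A.4). This is a contradiction. ∎

**Proof of Proposition 1.** Let $V=(D(0),D(1))$ and $\Delta=D(1)-D(0)$. Define a weight $\omega(V)$ proportional to $1/E[\Delta^+]$ on $\{\Delta\ge0\}$ and to $1/E[\Delta^-]$ on $\{\Delta<0\}$, normalized so that $E\omega=1$. Then $E[\omega\Delta]=0$. Put

$$\mu=E[\omega D(0)]=E[\omega D(1)].$$

Choose $\eta>0$ with $\eta<\min(\tau,1-\tau)$ and $2\eta\max\omega<1$. Given $V$, let $U$ have density $\omega(V)$ on $[\tau-\eta,\tau+\eta]$, and density $(1-2\eta\omega(V))/(1-2\eta)$ on the rest of $(0,1)$. This conditional density is positive, and $U$ is marginally uniform.

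Let $Z$ be independent of $(U,V)$, and let $Y=\beta(U)$. Here $\beta$ is continuous, strictly increasing and onto $\mathbb R$, with $\beta(u)=u$ on $[\tau-\eta,\tau+\eta]$. Whenever $|t|\operatorname{diam}K<\eta$,

$$P\big(Y\le\tau+t(D-\mu)\mid Z=z\big)=\tau+t\,E[\omega\,(D(z)-\mu)]=\tau,\qquad z=0,1.$$

Each such $t$ gives a solution. ∎

**Proof of Theorem 3.** Fix an $x$ at which (4.2) holds, and apply the earlier notation conditionally on $X=x$ to the candidate $(a,b(x))$. By (4.2), $m_Z$ has conditional mean $\tau$. Lemma 3 with $C=K$ then shows that $\tau$ is active.

If $a=\alpha(\tau)$, then $L_\tau$ is constant and hence zero. Thus $b(x)=\beta(x,\tau)$, all $m_z$ equal $\tau$, and both sides of (4.3) vanish.

Let $a\ne\alpha(\tau)$. The candidate is spurious, since coinciding with the $u$-quantile would force $u=\tau$. By Lemma 2(a), $a-\alpha(u)$ has one strict sign on the active ranks. As $\tau$ is active, this sign is $s=\operatorname{sign}(a-\alpha(\tau))$, which does not depend on $x$. By Lemma 1(a), $s\,m_z$ is nondecreasing in $z$. Therefore

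$$s\,E\big[Z(1\{Y\le aD+b(X)\}-\tau)\big]=s\,E\big[\operatorname{Cov}(Z,m_Z\mid X)\big]=\tfrac12E\big[s\,(Z'-Z)(m_{Z'}-m_Z)\big],$$

and the last integrand is nonnegative.

If its mean were zero, then $m_Z=m_{Z'}$ almost surely. Since $Z$ and $Z'$ are conditionally independent and identically distributed, $m_Z$ would be constant given $X$, and so equal to $\tau$. This contradicts Lemma 1(b) on the event where $Z<Z'$ and the pair is relevant. ∎

## Appendix B. Three numerical designs

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. In each design, $\tau=1/2$ and $\varepsilon=\Phi^{-1}(U)$ is independent of $(V,Z)$ and of any covariate. The true coefficients at $\tau$ are all zero, and relevance holds in form (a).

**Design 1 (the Jacobian changes sign).** Let $Y=\varepsilon$. Half of the units have $D(0)=D(1)=3$, and the others have $D(0)=0$ and $D(1)=1$. Theorem 1 applies. At $(a,b)=(t,-2t)$,

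$$\det\frac{\partial(m_0,m_1)}{\partial(b,a)}=\frac14\det\begin{pmatrix}\varphi(2t)+\varphi(t)&3\varphi(t)\\2\varphi(t)&4\varphi(t)\end{pmatrix}=\frac{\varphi(t)}2\{2\varphi(2t)-\varphi(t)\}.$$

This is positive at $t=0$ and negative for $t^2>\tfrac23\log2$.

**Design 2 (a second root without a rectangle).** Let $Y=(D_1+D_2)\varepsilon$. Let $D(0)$ equal $(3,-1)$ or $(-1,3)$ with equal probabilities. The value $Z=1$ raises $D_1$ by one for all units at $(3,-1)$, and for a fraction $\pi$ of those at $(-1,3)$. The value $Z=2$ acts in the same way with the coordinates exchanged. On the convex hull of the support, $D_1+D_2\ge2$, so Assumptions 1 and 2 hold.

For the candidate $d_1-d_2$, we have $m_z=E\,\Phi(\rho(D(z)))$, where $\rho(d)=(d_1-d_2)/(d_1+d_2)$. Hence $m_0=1/2$, $m_2=1-m_1$ and

$$2(m_1-m_0)=\pi\{\Phi(2)-\Phi(1)\}-\{\Phi(2)-\Phi(5/3)\}.$$

Choose $\pi$ so that this vanishes. Strict concavity of $\Phi$ on $[1,2]$ gives $0<\pi<1/3$. The candidate is then a second root.

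At the truth, the derivative of $m_z$ in the direction of an affine function $A$ is $\varphi(0)E[A(D)/(D_1+D_2)\mid Z=z]$. In the basis $(d_1+d_2,\ 1,\ d_1-d_2)$, the rows of the Jacobian are $\varphi(0)$ times

$$\big(1,\tfrac12,0\big),\qquad\Big(1,\tfrac12-\tfrac{1+\pi}{12},\tfrac{\pi-1/3}2\Big),\qquad\Big(1,\tfrac12-\tfrac{1+\pi}{12},-\tfrac{\pi-1/3}2\Big).$$

They are linearly independent because $\pi\ne1/3$.

**Design 3 (a second root with linear controls).** Let $Y=D\varepsilon$, and let $Z$ be a fair binary draw independent of $(X,V)$. The covariate takes three values, with the following first stage. Noncompliers remain at $D(0)$.

| $x$ | $D(0)$ | $D(1)$ for compliers | Complier share |
|---|---|---|---|
| $-1$ | $1$ | $2$ | $\pi$ |
| $1$ | $1/2$ | $2/3$ | $1-\pi$ |
| $2$ | $4$ | $5$ | $1-\pi$ |

Consider the candidate $x-d$. Given $(D,X,Z)$, the outcome lies below it with probability $\Phi(X/D-1)$. Define

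$$r(x)=E[\Phi(X/D-1)\mid X=x]-\tfrac12.$$

For every $\pi\in[0,1]$, the signs of $r(-1),r(1),r(2)$ are $-,+,-$. Give the three values of $X$ probabilities proportional to $1/|r(-1)|$, $3/|r(1)|$ and $2/|r(2)|$. Then $E[r(X)]=E[Xr(X)]=0$, so the moments for $1$ and $X$ vanish.

The instrument raises $\Phi(X/D-1)$ for compliers at $x=-1$, and lowers it for compliers at $x=1$ and $x=2$. The moment for $Z$ is therefore negative at $\pi=0$ and positive at $\pi=1$. It is continuous in $\pi$, so it vanishes for some $\pi\in(0,1)$. For that $\pi$, the equations have a root with treatment coefficient $-1$, whereas the true coefficient is $0$.

## Appendix C. An auxiliary result

**Lemma 3** (A solution meets the true quantile). *Suppose that Assumption 1 holds, and let $C\subset K$ be a compact convex set containing $D(z)$ almost surely. If $L_\tau>0$ on $C$, then $m_z>\tau$. If $L_\tau<0$ on $C$, then $m_z<\tau$. In particular, $m_z=\tau$ implies that $L_\tau$ has a zero in $C$.*

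**Proof.** If $L_\tau>0$ on $C$, continuity and compactness give $\eta>0$ with $L_{\tau+\eta}>0$ on $C$. Then $U\le\tau+\eta$ implies $L_U(D(z))>0$, so $m_z\ge\tau+\eta$.

If $L_\tau<0$ on $C$, then $L_{\tau-\eta}<0$ on $C$ for some $\eta>0$. Then $U\ge\tau-\eta$ implies $L_U(D(z))<0$, so $m_z\le\tau-\eta$.

The last claim follows because $C$ is connected. ∎
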